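# Universal consistency and optimal rates for the fitness coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fitness coefficient is the maximum likelihood weight of a parametric density estimate in a mixture with a leave-one-out kernel estimate. Mazo and Portier proved that it converges in probability to 1 if the model is true and to 0 otherwise, under smoothness and tail conditions. We prove consistency for every density and every nonnegative kernel. We also obtain almost sure convergence, allow data-driven bandwidths, find the optimal universal rate under the model, and prove a finite-sample Hellinger oracle inequality. The main tool is an exponential inequality for leave-one-out likelihood comparisons, with absolute constants.

## 1. Setting and previous results

Let $X,X_1,X_2,\dots$ be i.i.d. with density $f$ on $\mathbb R^d$ and law $P$, and let $n\ge2$. Let $K$ and $q$ be probability densities, $K_h=h^{-d}K(\cdot/h)$, and let $\Delta=\Delta_n\ge0$ be deterministic. For a bandwidth $h=h_n$, put
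$$\hat f=\frac1n\sum_jK_h(\cdot-X_j),\qquad g_i=\frac1{n-1}\sum_{j\ne i}K_h(X_i-X_j)+\Delta q(X_i).$$
Any integrable $q\geq0$ reduces to this case by rescaling $\Delta$.

Let $\hat p$ be an estimator with values in a set $\mathcal P$ of densities. The *fitness coefficient* is any
$$\hat\alpha\in\operatorname*{argmax}_{\alpha\in[0,1]}\sum_i\log\big(\alpha\hat p(X_i)+(1-\alpha)g_i\big),$$
where terms with $\hat p(X_i)=g_i=0$ are omitted. We write $\tilde f_\alpha=\alpha\hat p+(1-\alpha)\hat f$.

For $\mathcal P=\{f_\theta:\theta\in\Theta\}$ we use two standard conditions.

* **(A1)** $\Theta$ is a compact subset of a Euclidean space, the model is identifiable, and $f_\theta(x)\le e^{\Lambda(x)|\theta-\theta'|}f_{\theta'}(x)$ for all $x,\theta,\theta'$, where $\Lambda\geq0$ is finite and $E\Lambda(X)^2<\infty$.
* **(A2)** $f=f_{\theta_0}$ with $\theta_0$ interior, and the model is differentiable in quadratic mean at $\theta_0$ with nonsingular information.

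Together they make the maximum likelihood estimator (MLE) $\sqrt n$-consistent [10, Theorem 5.39].

Olkin and Spiegelman [9] introduced the weight with $\hat f(X_i)$ in place of $g_i$. For $\hat\alpha$, the best result I know is the theorem of Mazo and Portier [7], quoted here from the arXiv version. It takes $\hat p$ to be the MLE and assumes a slightly stronger form of (A1), together with the following.

* **(H1)** $f$ and $\nabla f$ are bounded, and the second-order Taylor remainder of $f$ has a bounded integrable envelope $g$ with $\int g^2/f<\infty$.
* **(H2)** $K$ is a compactly supported radial or product kernel of bounded variation, $nh^{2d+4}\to0$, and $nh^d/|\log h|\to\infty$.
* **(H3)** $q$ is bounded, $E|\log q(X)|<\infty$, $P(f(X)\le t)=O(t^\gamma)$ for some $\gamma\in(0,1]$, and two further conditions link $h$ to the tails of $f$. These exclude, for example, Cauchy data with $h\asymp n^{-1/5}$.

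Their conclusions hold in probability and carry no rate:

* $\hat\alpha\to1$ if (A2) holds and $nh^d\Delta\to0$.
* $\hat\alpha\to0$ if $f\notin\mathcal P$, $\Delta\to0$ and $\big(\sqrt{|\log h|/(nh^d)}+h^2\big)|\log\Delta|^{1/\gamma}\to0$.

Leave-one-out likelihood is known to be sensitive to tails [6], and the authors of [7] suggest that the choice $\Delta=0$ is inconsistent.

Oracle inequalities for mixtures of *fixed* densities are known [2, 4]. Applying them to estimated densities requires sample splitting. The leave-one-out concentration bounds of [1] assume a logarithmic Sobolev inequality and gradient stability. Neither type of result covers our setting.

## 2. New results

We allow two kinds of bandwidth:

* $h$ is deterministic and $K$ is arbitrary.
* $h$ is any function of the data with $|\log h^d|\le n$, and $t\mapsto K(tx)$ is nonincreasing on $(0,\infty)$ for each $x$. This includes the Gaussian kernel.

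Let $H^2(a,b)=\int(\sqrt a-\sqrt b)^2$. For deterministic $h$ define $R_n(h)^2=EH^2(\hat f,f)$, and let $R$ be the value of $R_n$ at the bandwidth used. Throughout, $c$ and $C$ denote positive **absolute** constants, which we do not optimize.

**Theorem 1 (universal consistency, with rates).** *Let $f$ be any density. Assume (A1), let $\hat p$ be the MLE, and suppose that $h\to0$ and $nh^d\to\infty$ almost surely.*

*(a) If $f\notin\mathcal P$ and $\Delta\to0$, then almost surely*
$$\hat\alpha=O\big(R+\sqrt{\Delta+(\log n)/n}\big)\to0.$$

*(b) If $f\in\mathcal P$, then almost surely*
$$1-\hat\alpha=O\big(\sqrt{h^d\log n+nh^d\Delta}\big).$$

*(c) If (A2) holds and $h$ is deterministic, then*
$$1-\hat\alpha=O_P(h^{d/2}+nh^d\Delta).$$
*Here $O_P$ becomes $o_P$ if $\{f>0\}$ has infinite Lebesgue measure.*

Parts (a) and (c) contain the theorem of [7]. Of (H1)–(H3), only $h\to0$ and $nh^d\to\infty$ remain. The lower bound on $\Delta$ also disappears, so plain leave-one-out is consistent.

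Theorem 1 follows from two finite-sample results that hold for arbitrary models. Let $N(\epsilon)$ be the least $N$ for which there are a set $G$ with $P(G^c)\le\epsilon$ and $N$ pairs of functions $0\le L\le U$ with $\int_G(U-L)\le\epsilon$, such that each $p\in\mathcal P$ satisfies $L\le p\le U$ on $G$ for one of the pairs.

**Theorem 2 (oracle inequality).** *Let $f,\mathcal P,\hat p$ be arbitrary, let $\epsilon>0$ and $t\ge1$, and put*
$$r^2=\epsilon+\Delta+\frac{\log N(\epsilon)+\log n+t}{n}.$$
*With probability at least $1-e^{-t}$,*
$$H(\tilde f_{\hat\alpha},f)\le C\Big(\min_{\alpha\in[0,1]}H(\tilde f_\alpha,f)+r\Big),\tag{1}$$
$$\hat\alpha\,H(\hat p,f)\le C(R+r),\qquad(1-\hat\alpha)R\le C\big(H(\hat p,f)+r\big).\tag{2}$$

Since $f$ may depend on $n$, (2) also covers local alternatives. When $r\ll R$, the transition from $\hat\alpha\approx1$ to $\hat\alpha\approx0$ occurs at $H(\hat p,f)\asymp R$.

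**Theorem 3 (true model).** *Let $h$ be deterministic, $f\in\mathcal P$, and $\hat p$ an MLE. Put $u_i=\log(\hat p/f)(X_i)$ and $W=\sum_iu_i^2$. For $t\ge1$,*
$$\mathbb P\left(1-\hat\alpha>C\left[\sqrt{\frac t{nR^2}}+\frac\Delta{R^2}\right]\right)\le e^{-t}+\mathbb P(W>t).$$

**Theorem 4 (limit law and sharpness).** *Assume (A1) and (A2), with $\hat p$ the MLE and $h$ deterministic. Let $K$ be bounded, even and supported in the unit ball, whose volume is $v_d$. Consider either of the following cases.*

* **(N)** *$d=1$, $f$ is standard normal, $h\asymp n^{-1/5}$, and $V=2\sqrt{1.8\log n}\,h^{-1}\int K^2$.*
* **(C)** *$f\propto(1-|x|^2)_+^{d+4}$, $nh^d\to\infty$, $nh^{d+4}\to0$, and $V=v_dh^{-d}\int K^2$.*

*If $n\Delta=O(1)$, then $\mathbb P(\hat\alpha=1)\to1/2$ and*
$$\sqrt{V/2}\,(1-\hat\alpha)\Rightarrow\max(Z,0),\qquad Z\sim N(0,1).$$

*In case (C) with $q>0$, we have $\hat\alpha\to1$ in probability if and only if $nh^d\Delta\to0$. In case (C) with $K(0)>0$, the Olkin–Spiegelman weight does not tend to 1 in probability.*

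A model for case (C) is $f_\theta\propto e^{\theta x_1}f$, $|\theta|\le1$. So neither the rate $h^{d/2}$ nor the condition $nh^d\Delta\to0$ can be improved in general. Section 5.4 shows that neither bandwidth condition can be dropped.

## 3. Preliminaries

### 3.1 Hellinger distance

For densities $a,b$ and $\alpha\in[0,1]$,
$$H(\alpha a+(1-\alpha)b,b)\ge\tfrac\alpha2H(a,b).\tag{3}$$
Indeed, the mixture $m$ satisfies $|\sqrt m-\sqrt b|=\alpha|a-b|/(\sqrt m+\sqrt b)$, and $\sqrt m+\sqrt b\le2(\sqrt a+\sqrt b)$.

If $P(G^c)\le\delta$ and $\int_G|a-b|\le\delta$, then
$$H^2(a,f)\le2H^2(b,f)+6\delta.\tag{4}$$
On $G$, use $(\sqrt a-\sqrt f)^2\le2(\sqrt b-\sqrt f)^2+2|a-b|$. The integral over $G^c$ is at most $\int_{G^c}(a+f)\le\int_{G^c}b+2\delta$, and $b\le2(\sqrt b-\sqrt f)^2+2f$.

### 3.2 A bounded log-likelihood ratio

For $a,b\ge0$ let
$$\psi(a,b)=\frac{\sqrt a-\sqrt b}{\sqrt a+\sqrt b}=\tanh\Big(\frac14\log\frac ab\Big),\qquad\psi(0,0)=0.$$
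This function, moment bounds of the type in Lemma 5, and the link with maximum likelihood on convex sets are due to Baraud and Birgé [2].

The function $\psi$ is bounded by 1 in absolute value, nondecreasing in $a$ and nonincreasing in $b$. Multiplying either argument by $e^v$ changes it by at most $|v|/4$. For $a>0$, $s=1-b/a$ and $x=\sqrt{b/a}$, one computes $4\psi(a,b)=s+s^2(3+x)/(1+x)^3$. Hence
$$4\psi(a,b)\ge s,\qquad\text{and}\qquad4\psi(a,b)\ge s+s^2/4\quad\text{if }s\ge-1.\tag{5}$$

**Lemma 5.** *For densities $a,b$,*
$$16\log\int e^{\psi(a,b)/16}f\le-\tfrac1{16}H^2(a,f)+2H^2(b,f).$$

*Proof.* Put $x=\sqrt a$, $y=\sqrt b$, $z=\sqrt f$, $m=(x+y)/2$, $H_a=H(a,f)$ and $H_b=H(b,f)$. Since $m\psi=(x-y)/2$,
$$z^2\psi=(x-y)(z-m/2)+(z-m)^2\psi.$$
As $\int(x-y)m=0$, this gives
$$\int\psi f\le\tfrac12(H_b^2-H_a^2)+\tfrac14(H_a+H_b)^2\le-\tfrac18H_a^2+\tfrac54H_b^2.$$
Also $z|\psi|\le|z-m|+|x-y|/2=\max(|z-x|,|z-y|)$, so $\int\psi^2f\le H_a^2+H_b^2$. Conclude with $e^v\le1+v+v^2$ for $|v|\le1$. ∎

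### 3.3 A convex substitute for $H^2$

For $z\ge0$ define the Huber function and its integral by
$$\phi_z(u)=\max_{|\tau|\le1}(\tau u-z\tau^2/2),\qquad\Phi(u)=\int\phi_{f(x)}(u(x))\,dx.$$
Thus $\phi_z(u)=u^2/(2z)$ for $|u|<z$, and $\phi_z(u)=|u|-z/2$ otherwise. The function $\phi_z$ is even, convex and 1-Lipschitz, and $y\mapsto\phi_z(\sqrt y)$ is concave. Therefore
$$t\phi_z(u)\le\phi_z(tu)\le t^2\phi_z(u)\quad(t\ge1),\qquad\phi_z(u+v)\le2\phi_z(u)+2\phi_z(v).\tag{6}$$
The maximum is attained at $\tau=u/\max(z,|u|)$, with $0/0=0$. For this $\tau$,
$$\phi_z(u)\le\tau^2\max(z,|u|)\le2\phi_z(u).\tag{7}$$
For $a\geq0$, the number $(\sqrt a+\sqrt z)^2$ lies between $\max(z,|a-z|)$ and six times that quantity. So for every density $a$,
$$\tfrac12H^2(a,f)\le\Phi(a-f)\le6H^2(a,f).\tag{8}$$

For independent symmetric real variables $Y_j$,
$$E\phi_z\Big(\sum Y_j\Big)\ge\tfrac13E\phi_z\Big(\sqrt{\textstyle\sum Y_j^2}\Big).\tag{9}$$
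To see this, condition on the $|Y_j|$. Then apply Jensen's inequality, Khintchine's inequality $E|\sum\pm y_j|\ge(\sum y_j^2/3)^{1/2}$, and (6).

A *Markov kernel* is a measurable function $k(x,y)\in[0,\infty)$ with $\int k(x,y)\,dx=1$ for every $y$. For nonempty $J\subset[n]=\{1,\dots,n\}$ write
$$k_J=\frac1{|J|}\sum_{j\in J}k(\cdot,X_j),\qquad\bar k=Ek(\cdot,X),\qquad\rho(k)=E\Phi(k_{[n]}-f)\le2.$$
Let $(X_j')$ be an independent copy of the sample, and let $k'_J$ be the corresponding averages.

**Lemma 6.** *For $1\le m\le n$,*
$$\rho(k)\le E\Phi(k_{[m]}-f),\qquad E\Phi\big(\tfrac mn(k_{[m]}-f)\big)\le C\sqrt{m/n}\,\rho(k).$$

*Proof.* The function $k_{[n]}$ is the average of the $k_J$ with $|J|=m$, so the first claim is Jensen's inequality.

For the second, take $\nu=\lfloor n/m\rfloor$ disjoint blocks $J_v$ of size $m$ and put $Y_v=\frac mn(k_{J_v}-k'_{J_v})$. By (6) and concavity,
$$\phi_z\Big(\sqrt{\textstyle\sum Y_v^2}\Big)\ge\sqrt\nu\,\phi_z\Big(\sqrt{\nu^{-1}\textstyle\sum Y_v^2}\Big)\ge\nu^{-1/2}\sum_v\phi_z(Y_v).$$
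With Jensen's inequality and (9), this gives
$$4\rho(k)\ge E\Phi(k_{[n]}-k'_{[n]})\ge E\Phi\Big(\sum Y_v\Big)\ge\frac{\sqrt\nu}3E\Phi(Y_1)\ge\frac{\sqrt\nu}3E\Phi\big(\tfrac mn(k_{[m]}-\bar k)\big).$$
Moreover $\Phi(\frac mn(\bar k-f))\le\frac mn\Phi(\bar k-f)\le\frac mn\rho(k)$. Combine the two bounds by (6). ∎

**Lemma 7.** *The variable $Z=m\Phi(k_{[m]}-f)$ satisfies*
$$Ee^{(Z-2EZ)/96}\le1,\qquad Ee^{(EZ/2-Z)/96}\le1.$$

*Proof.* We use the entropy method [3, Chapter 6]. Let $Z_j$ be $Z$ with $X_j$ replaced by $X_j'$, so that $|Z-Z_j|\le2$. Let $\tau(x)$ be the maximizer associated with $u=k_{[m]}-f$. Then
$$Z-Z_j\le\int\tau\,\big(k(\cdot,X_j)-k(\cdot,X_j')\big).$$
By (7), pointwise,
$$\tau^2k_{[m]}\le4\phi_f(u),\qquad\tau^2\bar k\le2\tau^2f+(\bar k-2f)_+\le4\phi_f(u)+\phi_f(\bar k-f).$$
Write $E'$ for expectation over the copy. Since $m\Phi(\bar k-f)\le EZ$,
$$\sum_jE'(Z-Z_j)_+^2\le2m\int\tau^2(k_{[m]}+\bar k)\le16(Z+EZ).$$

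Let $\operatorname{Ent}Y=E[Y\log Y]-EY\log EY$. Tensorization of entropy and the bound $\operatorname{Ent}e^Y\le\operatorname{Cov}(Y,e^Y)$ give, for $|\lambda|\le1/2$,
$$\operatorname{Ent}e^{\lambda Z}\le\sum_jE\big[\lambda(Z-Z_j)(e^{\lambda Z}-e^{\lambda Z_j})1_{Z>Z_j}\big]\le32\lambda^2E\big[(Z+EZ)e^{\lambda Z}\big].$$
The last step uses $y(1-e^{-y})\le2y^2$ for $|y|\le1$.

Hence $M(\lambda)=\log Ee^{\lambda Z}$ satisfies $(M/\lambda)'\le32(M'+EZ)$. Integrating from 0, in either direction, yields
$$M(\lambda)\le\lambda\,EZ\,\frac{1+32\lambda}{1-32\lambda},\qquad|\lambda|<1/32.$$
Take $\lambda=\pm1/96$. ∎

## 4. The leave-one-out inequality

For Markov kernels $k,l$ put
$$T(k,l)=\sum_{i=1}^n\psi\big(k_{[n]\setminus\{i\}}(X_i),\,l_{[n]\setminus\{i\}}(X_i)\big).$$

**Proposition 8.** *For all $f,k,l$ and all $t\ge1$,*
$$\mathbb P\big(T(k,l)>-cn\rho(k)+Cn\rho(l)+Ct\big)\le e^{-t}.$$

We bound the mean of $T$ under an arbitrary exchangeable law. Deleting a small fixed fraction $\eta$ of the sample makes the test point nearly independent of the remaining points. The deletion costs only $O(\sqrt\eta)$ times the risk.

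*Proof.* Let $\eta_0\le1/4$ be an absolute constant, fixed in Step 4. If $n<1+1/\eta_0$, the claim is trivial for large $C$. Otherwise split $[n-1]=A\sqcup B$ with $\eta:=|B|/(n-1)\in[\eta_0,2\eta_0]$. Then $|A|\ge n/4$, $|B|\ge\eta n/2$, and both $n-|A|$ and $n-|B|$ are at least $\eta n$. **The constants in Steps 1–3 do not depend on $\eta_0$.**

Let $Q$ be an exchangeable law with a bounded positive density with respect to $P^n$. Put $D=\mathrm{KL}(Q\|P^n)$ and $\delta=D/(\eta n)$. We use repeatedly the entropy inequality $E_\mu Y\le\log E_\nu e^Y+\mathrm{KL}(\mu\|\nu)$.

**Step 1: change of measure.** Lemma 7 gives $EZ/2-96D\le E_QZ\le2EZ+96D$. Apply this to $k$ on $A$, and to the Markov kernel $\eta k+(1-\eta)f$ on $B$. With Lemma 6 and (6) we obtain
$$\tfrac12\rho(k)-C\delta\le E_Q\Phi(k_A-f)\le C\rho(k)+C\delta,\tag{10}$$
$$E_Q\Phi\big(\eta(k_B-f)\big)\le C\sqrt\eta\,\rho(k)+C\delta.\tag{11}$$
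The same bounds hold for $l$.

Let $d_j=E_Q\mathrm{KL}\big(Q(X_j\in\cdot\mid X_1,\dots,X_{j-1})\,\|\,P\big)$. The chain rule gives $\sum_jd_j=D$. Convexity and exchangeability give $d_j\le d_{j+1}$. Thus $d_{m+1}\le D/(n-m)$. For $J\in\{A,B\}$ and bounded $F$, the entropy inequality applied conditionally on $X_J=(X_j)_{j\in J}$ now gives
$$E_QF(X_n,X_J)\le E_Q\log\int e^{F(x,X_J)}f(x)\,dx+\delta.\tag{12}$$

Let $a,a_A,a_B$ be the values of $k_{[n-1]},k_A,k_B$ at $X_n$, and define $b,b_A,b_B$ in the same way from $l$. Combining (12), Lemma 5, (8) and (10),
$$E_Q\psi(a_A,b_A)\le-c\rho(k)+C\rho(l)+C\delta.\tag{13}$$

**Step 2: deleting $B$ has no first-order effect.** Write $a_A=a(1+u)$ and $b_A=b(1+v)$, with $u=0$ if $a=0$ and $v=0$ if $b=0$. Since $a=(1-\eta)a_A+\eta a_B$, and likewise for $b$, we have $u,v\in[-1,2\eta]\subset[-1,1]$.

Let $\mathcal G$ be the $\sigma$-field of events invariant under permutations of $X_1,\dots,X_{n-1}$. Then $a$, $b$ and $z:=f(X_n)>0$ are $\mathcal G$-measurable. By exchangeability, $E_Q[u\mid\mathcal G]=E_Q[v\mid\mathcal G]=0$.

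The map $(u,v)\mapsto\psi(a(1+u),b(1+v))$ is bounded by 1. On $[-\frac12,\frac12]^2$ its first and second derivatives are bounded uniformly in $a,b$. This follows from the $\tanh$ formula if $ab>0$, and the map is constant there if $ab=0$. So on all of $[-1,1]^2$ it differs from its linearization at 0 by at most $C(u^2+v^2)$. Conditioning on $\mathcal G$ removes the linear term, whence
$$E_Q\psi(a,b)\le E_Q\psi(a_A,b_A)+CE_Q(u^2+v^2).\tag{14}$$

**Step 3: the second-order term.** Let $w(y)=\min(1,y^2/z^2)$.

On the $\mathcal G$-measurable event $\{a<z/4\}$ we have $a_A\le2a<z/2$, so $w(a_A-z)\ge1/4$. Also $E_Q[u^2\mid\mathcal G]\le2\eta$, because $(u+1)(2\eta-u)\ge0$. Hence
$$E_Q[u^21_{a<z/4}]\le8\eta\,E_Qw(a_A-z).$$

On $\{a\ge z/4\}$ write $u=\eta(a_A-z)/a-\eta(a_B-z)/a$. Since $a_A\le2a$, $z\le4a$ and $|u|\le1$,
$$|u|\le4\eta\sqrt{w(a_A-z)}+4\sqrt{w(\eta(a_B-z))}.$$
Together these give
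$$E_Qu^2\le C\eta\,E_Qw(a_A-z)+CE_Qw(\eta(a_B-z)).$$

For any function $y$, (7) gives
$$\log\int e^{\min(1,y^2/f^2)}f\le2\int\min(1,y^2/f^2)f\le4\Phi(y).$$
So (12), (10) and (11) yield
$$E_Qu^2\le C\sqrt\eta\,\rho(k)+C\delta.\tag{15}$$
The same holds for $v$ and $l$.

**Step 4: conclusion.** We have $E_QT=nE_Q\psi(a,b)$. Fix $\eta_0$ so small that the multiple of $\sqrt\eta\,\rho(k)$ coming from (14) and (15) is at most half of the term $c\rho(k)$ in (13). Then, with new absolute constants,
$$E_QT\le-cn\rho(k)+Cn\rho(l)+C_0D.$$
Since $T$ is bounded and symmetric, we may take $dQ\propto e^{T/C_0}dP^n$. For this law,
$$C_0\log Ee^{T/C_0}=E_QT-C_0D\le-cn\rho(k)+Cn\rho(l).$$
Markov's inequality completes the proof. ∎

## 5. Proofs of Theorems 1–3

### 5.1 Proof of Theorem 2

Since $H\le\sqrt2$, we may assume that $r$ is below a small absolute constant. Write $x\approx y$ if $x\le C(y+r^2)$ and $y\le C(x+r^2)$.

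**Discretization.** Take $G$ and the brackets defining $N(\epsilon)$. In each bracket choose a member $p_0\in\mathcal P$ and set $L=U=p_0$ off $G$. Then $\int L$ and $\int U$ are within $\epsilon$ of 1.

To any nonrandom triple $(p,\alpha,h)$ associate a bracket $[L,U]$ containing $p$, and consecutive multiples $\alpha^-\le\alpha\le\alpha^+$ of $1/n$ in $[0,1]$. For a deterministic bandwidth put $K^\pm=K_h$. In the data-driven case, choose $h^-\le h\le h^+$ such that $(h^\pm)^d$ are consecutive points of $e^{\mathbb Z/n}$, and put $K^\pm=e^{\pm1/n}K_{h^\pm}$. Monotonicity gives $K^-\le K_h\le K^+$. Define
$$\begin{aligned}k(x,y)&=\alpha p(x)+(1-\alpha)K_h(x-y),\\ m^-(x,y)&=\alpha^-L(x)+(1-\alpha^+)K^-(x-y),\\ m^+(x,y)&=\alpha^+U(x)+(1-\alpha^-)K^+(x-y)+\Delta q(x).\end{aligned}$$

We have $m^-\le m^+$ everywhere, and for $x\in G$ both $k$ and $k+(1-\alpha)\Delta q$ lie between them. The masses $\int m^\pm dx$ do not depend on $y$ and are within $Cr^2$ of 1. Normalizing $m^\pm$ therefore gives Markov kernels $k^\pm$ with $\int_G|k^\pm-k|\,dx\le Cr^2$. They belong to a nonrandom family $\mathcal K$ of size at most $Cn^3N(\epsilon)$. By (4), $H^2(k_{[n]},f)\approx H^2(k^\pm_{[n]},f)$ for every sample.

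**The good event.** Apply Proposition 8, Lemma 7 with (8), the Chernoff bound, and a union bound. With probability at least $1-e^{-t}$, all of the following hold:

1. $T(k_1,k_2)\le-cn\rho(k_1)+Cn\rho(k_2)+Cnr^2$ for all $k_1,k_2\in\mathcal K$.
2. $H^2((k_1)_{[n]},f)\approx\rho(k_1)$ for all $k_1\in\mathcal K$.
3. At most $Cnr^2$ observations lie outside $G$.

On this event, simultaneously for all triples,
$$H^2(k_{[n]},f)\approx\rho(k^\pm)\approx EH^2(k_{[n]},f).\tag{16}$$

**Optimality of $\hat\alpha$.** Put $m_i(\alpha)=\alpha\hat p(X_i)+(1-\alpha)g_i$. For the terms retained in the likelihood, $m_i(\hat\alpha)>0$. The derivative at $\hat\alpha$ in the direction of any $\alpha$ is nonpositive, that is, $\sum(1-m_i(\alpha)/m_i(\hat\alpha))\ge0$. By (5) and $\psi(0,0)=0$,
$$\sum_{i=1}^n\psi\big(m_i(\hat\alpha),m_i(\alpha)\big)\ge0.$$

Let $k$ and $l$ correspond to the realized triples $(\hat p,\hat\alpha,h)$ and $(\hat p,\alpha,h)$. The monotonicity and scaling properties of $\psi$, together with item 3, give $T(k^+,l^-)\ge-Cnr^2$. By item 1, $\rho(k^+)\le C\rho(l^-)+Cr^2$. Now (16) proves (1).

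By (3), (1) and the triangle inequality,
$$\hat\alpha H(\hat p,f)\le2H(\tilde f_{\hat\alpha},\hat f)+H(\hat f,f)\le C\big(H(\hat f,f)+r\big).$$
Symmetrically, $(1-\hat\alpha)H(\hat f,f)\le C(H(\hat p,f)+r)$. Finally, (16) with $\alpha=0$ gives $H^2(\hat f,f)\approx R^2$. This proves (2). ∎

### 5.2 Proof of Theorem 3

Work on $\{W\le t\}$, where all $\hat p(X_i)>0$. Put $\hat\beta=1-\hat\alpha$ and
$$\mathcal L(\beta)=\sum_i\log\big((1-\beta)\hat p(X_i)+\beta g_i\big).$$
Fix $\beta\in(0,\frac12]$ and define
$$s_i(u)=1-\frac1{1-\beta+\beta e^{-u}g_i/f(X_i)}\in[-1,1].$$
If $\hat\beta\ge\beta$, concavity gives $0\le\beta\mathcal L'(\beta)=\sum_is_i(u_i)$.

Each $s=s_i$ solves $s'=-s(1-s)-\beta(1-s)^2$. Hence $|s'+\beta|\le2|s|$ and $|s''|\le8$. Taylor's formula gives
$$s(u)\le s(0)-\beta u+2|s(0)u|+4u^2\le s(0)+\tfrac14s(0)^2-\beta u+8u^2.$$
Since $\hat p$ is an MLE, $\sum u_i\ge0$. By (5), the event $\hat\beta\ge\beta$ therefore implies
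$$0\le4\sum_i\psi\big((1-\beta)f(X_i)+\beta g_i,\,f(X_i)\big)+8t\le4T(k,l)+n\beta\Delta+8t,$$
where
$$k(x,y)=\frac{(1-\beta)f(x)+\beta K_h(x-y)+\beta\Delta q(x)}{1+\beta\Delta},\qquad l(x,y)=f(x).$$

Here $\rho(l)=0$. The $L^1$ distance from $k_{[n]}$ to $(1-\beta)f+\beta\hat f$ is at most $2\beta\Delta$. So (3) and (8) give $\rho(k)\ge\beta^2R^2/16-\beta\Delta$.

By Proposition 8, outside an event of probability $e^{-t}$, the inequality $\hat\beta\ge\beta$ implies
$$n\beta^2R^2\le C_1(t+n\beta\Delta),$$
with $C_1\ge1$ absolute. This inequality fails at $\beta_0=2C_1\big(\sqrt{t/(nR^2)}+\Delta/R^2\big)$. If $\beta_0\le\frac12$, take $\beta=\beta_0$. Otherwise $\hat\beta\le2\beta_0$ holds trivially. ∎

### 5.3 Proof of Theorem 1

Write $|S|$ for the Lebesgue measure of $S\subset\mathbb R^d$.

**Lemma 9.** *For any densities $f,K$ and any deterministic $h\to0$ with $nh^d\to\infty$,*
$$R\to0,\qquad\liminf nh^dR^2\ge c_K|\{f>0\}|,$$
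*where $c_K>0$ depends only on $K$.*

*Proof.* Devroye [5] proved that $E\|\hat f-f\|_1\to0$ under exactly these conditions. This gives $R\to0$.

Put $Y_j(x)=(K_h(x-X_j)-K_h(x-X_j'))/n$. By (8), (6) and (9),
$$R^2\ge c\int E\phi_{f(x)}\Big(\sqrt{\textstyle\sum_jY_j(x)^2}\Big)dx.$$
Choose $s>0$ and a bounded set $S$ with $|S|>0$ on which $K\ge2s$. Let $x$ be a Lebesgue point of $f$ with $f(x)>0$. Then $\mathbb P((x-X)/h\in S)\sim h^d|S|f(x)$. Also $\mathbb P(K((x-X)/h)>s)\to0$, since this event places $X$ in a set of measure at most $h^d/s$.

The number of $j$ with $(x-X_j)/h\in S$ and $K((x-X_j')/h)\le s$ is therefore binomial, with mean asymptotic to $nh^d|S|f(x)\to\infty$. Each such $j$ has $Y_j(x)\ge s/(nh^d)$. So with probability tending to 1,
$$\sum_jY_j(x)^2\ge\frac{s^2|S|f(x)}{2nh^d},\qquad\text{and hence}\qquad\phi_{f(x)}\Big(\sqrt{\textstyle\sum_jY_j(x)^2}\Big)\ge\frac{s^2|S|}{4nh^d}.$$
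Apply Fatou's lemma. ∎

For random bandwidths, we apply the lemma to each realized sequence $(h_n)$.

Next, (A1) gives $\log N(\epsilon)=O(\log(1/\epsilon))$ as $\epsilon\to0$. Indeed, take $G=\{\Lambda\le M\}$ with $M=(1+E\Lambda(X))/\epsilon$, and the brackets $e^{\pm\epsilon/3}f_\theta$ with $\theta$ in an $\epsilon/(3M)$-net of $\Theta$. Apply Theorem 2 with $\epsilon=1/n$ and $t=2\log n$. By Borel–Cantelli, almost surely (2) holds for all large $n$, with $r^2=O(\Delta+(\log n)/n)$.

**(a)** By Scheffé's lemma, $\mathcal P$ is Hellinger-compact. So $H(\hat p,f)$ is bounded away from 0. Apply (2) and Lemma 9.

**(b)** By (2) and Lemma 9, it suffices to show that $H^2(\hat p,f)=O((\log n)/n)$ almost surely. Use brackets with $\epsilon=n^{-3}$, extended off $G$ as in Section 5.1.

Almost surely, for large $n$, all of $X_1,\dots,X_n$ lie in $G$. The bracket containing the MLE then satisfies $\prod_i(U/f)(X_i)\ge1$. For each fixed bracket, with $\bar U=U/\int U$,
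$$E\prod_i\sqrt{(U/f)(X_i)}\le(1+\epsilon)^{n/2}e^{-nH^2(\bar U,f)/2}.$$
Markov's inequality, a union bound and Borel–Cantelli give $H^2(\bar U,f)=O((\log n)/n)$ for the bracket containing $\hat p$. Inequality (4) transfers this bound to $\hat p$.

**(c)** We have $W\le|\hat\theta-\theta_0|^2\sum_i\Lambda(X_i)^2=O_P(1)$. Apply Theorem 3 and Lemma 9. ∎

### 5.4 The bandwidth conditions cannot be dropped

Take $\Delta=0$.

Suppose that $nh^d$ is bounded, $f$ is bounded, $K$ has compact support, and the model densities are positive. The expected fraction of indices with $g_i=0$ is at least $(1-O(h^d))^{n-1}$, which is bounded away from 0. The first-order condition shows that $\hat\alpha$ is at least this fraction. So $\hat\alpha\not\to0$, even for a false model.

Suppose instead that $h$ is fixed. Fourier transforms show that $f*K_h\ne f$, so by convexity $R\ge H(f*K_h,f)>0$. Take $\mathcal P=\{p\}$ with $p\ne f$ sufficiently close to $f$. Then (2) gives $\hat\alpha\ge1/2$ for all large $n$, almost surely.

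## 6. Proof of Theorem 4

We use the classical martingale approach to degenerate $U$-statistics. Note that $V\to\infty$.

**Lemma 10.** *Let $a=a_n(x,y)$ satisfy $Ea(x,X)=0$ for all $x$, and*
$$\omega:=\sup|a|=o(n\sqrt V),\qquad Ea(X_1,X_2)^2=O(V),$$
$$\sup_xE|a(x,X)|+\sup_yE|a(X,y)|=O(1).$$
*For nonrandom $J_i\subset[n]\setminus\{i\}$ put $\xi_i=(n-1)^{-1}\sum_{j\in J_i}a(X_i,X_j)$. Then $\sum_iE\xi_i^4$ and $\operatorname{Var}\sum_i\xi_i^2$ are both $o(V^2)$.*

*Proof.* Write $a_{ij}=a(X_i,X_j)$. The moment $Ea_{ij}^2a_{kl}^2$ is $O(\omega^2V)$ if the two pairs share both indices, and $O(\omega V)$ if they share one. Hence $\sum_iE\xi_i^4$ and the variance of the diagonal part $(n-1)^{-2}\sum a_{ij}^2$ of $\sum\xi_i^2$ are both
$$O(\omega^2V/n^2+\omega V/n)=o(V^2).$$

For the off-diagonal part put $\Gamma(y,z)=Ea(X,y)a(X,z)$, and write $a_{ij}a_{ik}=(a_{ij}a_{ik}-\Gamma_{jk})+\Gamma_{jk}$. Both summands are centered in each of their variables, so terms with different index sets are orthogonal. The variance of this part is thus $O(\omega V/n+E\Gamma_{12}^2)$.

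By Schur's test, the operator $\mathsf A$ on $L^2(P)$ with kernel $a$ has norm $O(1)$. Therefore $E\Gamma_{12}^2=\|\mathsf A^*\mathsf A\|_{HS}^2\le\|\mathsf A\|^2\|\mathsf A\|_{HS}^2=O(V)$. ∎

**Step 1: truncation.** Let $f_h=f*K_h$. In both cases there are balls $B=B_n$, with radii bounded away from 0, such that $V\sim|B|h^{-d}\int K^2$ and
$$\sup_{x\in B,\,|y-x|\le h}\Big|\frac{f(y)}{f(x)}-1\Big|\to0,\qquad nh^d\sqrt V\inf_Bf\to\infty,\tag{17}$$
$$n\int_{B^c}(f+f_h)=o(\sqrt V),\qquad n\int_B\frac{(f_h-f)^2}f=o(V).\tag{18}$$

In case (N), take $B=\{f\ge1/(n\sqrt h)\}$, which has radius $\varrho\sim\sqrt{1.8\log n}$. Then (17) holds because $h\varrho\to0$ and $hV\to\infty$. The first quantity in (18) is $O(h^{-1/2}/\varrho)$. The second is $O(nh^4)=O(1/h)$, because $|f_h-f|=O(h^2(1+x^2)f)$ on $B$.

In case (C), put $\gamma=d+4$ and $\sigma=(nh^{d/2})^{-1/(\gamma+1/2)}$, and take radius $1-\sigma$. Since $n\le h^{-\gamma}$ eventually, $h\ll\sigma\ll1$. This gives the first part of (17), and the second quantity in (17) is of order $\sigma^{-1/2}$. The first quantity in (18) is $O(n\sigma^{\gamma+1})=O(\sqrt{\sigma V})$. The second is $O(nh^4)=o(V)$, because $|f_h-f|=O(h^2(1-|x|)^{\gamma-2})$ on $B$.

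**Step 2: known density.** Assume $n\Delta=O(1)$ and put $y_i=g_i/f(X_i)-1$. We claim that
$$\frac{\sum y_i}{\sqrt{2V}}\Rightarrow Z,\qquad\frac{\sum y_i^2}V\to_P1,\qquad\max_i|y_i|=o_P(\sqrt V).\tag{19}$$

Define
$$\kappa(x,y)=\frac{1_B(x)K_h(x-y)}{f(x)},\qquad\kappa_1(x)=E\kappa(x,X),\qquad\kappa_2(y)=E\kappa(X,y),$$
and let $\mu=E\kappa_1(X)=\int_Bf_h$. We have $0\le\kappa_2\le1$. By (17), $\kappa_1$ is uniformly bounded, $\sup\kappa=o(n\sqrt V)$, and
$$E\kappa(X_1,X_2)^2\sim V\sim E\kappa(X_1,X_2)\kappa(X_2,X_1).$$
By (18), $n(1-\mu)=o(\sqrt V)$ and $nE(\kappa_1(X)-1)^2=o(V)$. Also $nE(\kappa_2(X)-1)^2\le n(1-\mu)$. Moreover,
$$y_i=\frac1{n-1}\sum_{j\ne i}\kappa(X_i,X_j)-1+\zeta_i,$$
where $\zeta_i\ge0$ and $E\sum\zeta_i\le n(1-\mu)+n\Delta=o(\sqrt V)$.

Apply Lemma 10 to $a(x,y)=\kappa(x,y)-\kappa_1(x)$ with $J_i=[n]\setminus\{i\}$. The resulting $\xi_i$ satisfy $E\sum\xi_i^2\sim V$ and $\sum(y_i-\xi_i)^2=o_P(V)$. This proves the last two claims in (19).

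For the first claim, let
$$\tilde a(x,y)=\kappa(x,y)+\kappa(y,x)-(\kappa_1+\kappa_2)(x)-(\kappa_1+\kappa_2)(y)+2\mu.$$
Hoeffding's decomposition and the bounds above give
$$\sum y_i=\sum\tilde\xi_i+o_P(\sqrt V),\qquad\tilde\xi_i=\frac1{n-1}\sum_{j<i}\tilde a(X_i,X_j).$$
The $\tilde\xi_i$ are martingale differences, and $E\tilde a(X_1,X_2)^2\sim4V$. Lemma 10 gives $\sum\tilde\xi_i^2/(2V)\to_P1$ and $E\max\tilde\xi_i^2=o(V)$. By McLeish's martingale central limit theorem [8], these two conditions imply $\sum\tilde\xi_i/\sqrt{2V}\Rightarrow Z$. This proves (19).

We also need, for each fixed $\chi\in L^2(P)$,
$$n^{-1/2}\sum\chi(X_i)y_i=o_P(\sqrt V).\tag{20}$$
For bounded $\chi$, expanding the square gives $E(\sum\chi(X_i)\xi_i)^2=O(n+V)=o(nV)$. Cauchy–Schwarz lets us replace $\xi_i$ by $y_i$, and then pass to general $\chi$ by truncation.

**Step 3: estimated parameter.** Let $\chi$ be the score at $\theta_0$. Under (A1) and (A2), $W=O_P(1)$ and $\max|u_i|\le|\hat\theta-\theta_0|\max\Lambda(X_i)=o_P(1)$. Also $\sum u_i=O_P(1)$ by Wilks' theorem [10, Theorem 16.7].

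For fixed $s$, the function $\sqrt n\log(f_{\theta_0+s/\sqrt n}/f)$ tends to $s^\top\chi$ in $P$-probability, by (A2). It is dominated by $|s|\Lambda$, so the convergence holds in $L^2(P)$. It is also $\Lambda$-Lipschitz in $s$. Using a finite net of values of $s$, we obtain
$$\sum_i\big(u_i-(\hat\theta-\theta_0)^\top\chi(X_i)\big)^2=o_P(1).$$
With (19), (20) and Cauchy–Schwarz, this gives $\sum y_iu_i=o_P(\sqrt V)$.

Now put
$$y_i^*=g_i/\hat p(X_i)-1=y_i+(1+y_i)(e^{-u_i}-1).$$
These estimates give $\sum(y_i^*-y_i)=o_P(\sqrt V)$ and $\sum(y_i^*-y_i)^2=o_P(V)$. So (19) also holds for $y_i^*$.

Since $\mathcal L'(\beta)=\sum y_i^*/(1+\beta y_i^*)$, for each $x\ge0$ we get
$$V^{-1/2}\mathcal L'(x/\sqrt V)\Rightarrow\sqrt2Z-x.$$
By concavity, $\{\mathcal L'(\beta)>0\}\subset\{\hat\beta>\beta\}\subset\{\mathcal L'(\beta)\ge0\}$. Hence $\mathbb P(\sqrt V\hat\beta>x)\to\mathbb P(\sqrt2Z>x)$ for every $x\ge0$. This proves the limit law, and $x=0$ gives $\mathbb P(\hat\alpha=1)\to1/2$.

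**Step 4: necessity in case (C).** Sufficiency of $nh^d\Delta\to0$ is Theorem 1(c). Suppose that $nh^d\Delta\ge\epsilon>0$ along a subsequence.

The derivative $\mathcal L'(\beta)$ increases with each $g_i$. For a lower bound we may therefore replace $\Delta q$ by $\epsilon\min(q,f)/(nh^d)$. Compared with $\Delta=0$, this adds to $y_i^*$ the term
$$\delta_i=\frac{\epsilon\,e^{-u_i}\min(q/f,1)(X_i)}{nh^d}.$$
We have $\sum\delta_i/V\to_P\epsilon'$ for some $\epsilon'>0$, and $\sum\delta_i^2=o_P(V)$. For $y\ge-1$ and $\beta\le\frac12$, we have $y/(1+\beta y)\ge y-2\beta y^2$. Thus
$$\mathcal L'(\beta)\ge\big(\epsilon'-2\beta+o_P(1)\big)V.$$
For a small fixed $\beta>0$, it follows that $\mathbb P(\hat\alpha<1-\beta)\to1$ along the subsequence.

The Olkin–Spiegelman weight uses $\hat f(X_i)$, which equals $(n-1)/n$ times the leave-one-out value, plus $K(0)/(nh^d)$. The factor $(n-1)/n$ does not affect (19). The argument just given then applies with $q\equiv1$ and $\epsilon=K(0)$. ∎
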